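\documentclass[a4paper,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Polar electromagnetic modes of a Schwarzschild black hole in a superconducting plasma: exact decoupling, stability and polarization splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electromagnetic perturbations of a black hole in a superconducting plasma obey a Proca equation with a position-dependent mass $\omega_s(r)$. For an inhomogeneous plasma, their quasinormal spectrum has been computed only in the axial sector and for the monopole. We treat the polar sector of the Schwarzschild problem for all multipoles. We write it as a symmetric two-channel wave equation and show that no density profile supports a growing mode. We then find all profiles for which the two polar polarizations separate in a radius-independent basis. They are those for which $m=r\omega_s$ obeys a Riccati-type relation. The class contains the known constant-mass case and new two- and three-parameter families that are regular at the horizon, and we give its master equations explicitly. For a broad class of analytic profiles, decoupled or not, we prove a large-multipole formula for the oscillation frequencies and damping rates of all three polarizations. Within that class, the axial and polar spectra coincide if and only if the density is proportional to $r^{-2}$.
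\end{abstract}

\maketitle

\section{Introduction}

The ringdown of a black hole is governed by its quasinormal modes, whose frequencies depend on the geometry and on any surrounding medium~\cite{BCS}. In a superconducting medium the London current~\cite{London} gives the photon an effective mass, equal to the inverse penetration depth. The field then has three polarizations, one axial and two polar. If the carrier density varies in space, so does the mass.

Turimov \emph{et al.}~\cite{Turimov} recently studied this system on the Schwarzschild background for five density profiles. They derived the axial master equation, a coupled polar system, and a single equation for the polar monopole. They computed axial frequencies, and monopole frequencies for power-law profiles. The polar spectrum with $\ell\geq1$ was left open, and negative regions of the monopole potential were interpreted as a sign of instability.

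Much more is known when the mass is constant. Konoplya proved that the monopole is stable although its potential is not positive~\cite{Konoplya}. Rosa and Dolan computed the spectrum from the coupled equations~\cite{RosaDolan}, and decay of the field has been studied in~\cite{Gunara}. Building on an ansatz of Lunin~\cite{Lunin}, Frolov, Krtou\v{s}, Kubiz\v{n}\'ak and Santos (FKKS) separated the Proca equation on off-shell Kerr--NUT--(A)dS spacetimes~\cite{FKKS}. The static limit of their construction decouples the polar sector when $g_{tt}g_{rr}=-1$~\cite{PercivalDolan,Fernandes,BunjusuwanChen}. For more general static metrics, Ueda and Ishibashi obtained decoupled equations order by order around a near-horizon product geometry~\cite{UedaIshibashi}. A spatially varying vector mass has been studied by numerical evolution on the Kerr background~\cite{Wang}.

Large-multipole approximations for coupled wave equations have been developed in~\cite{GlampedakisSilva,Hui}. For a single equation, the corresponding results can be proved by complex scaling~\cite{BCD,SaBarretoZworski,HitrikZworski}, and we use that technique below.

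The aim of this paper is to extend the analysis of Ref.~\cite{Turimov} to the whole polar sector. The main result is an exact decoupling criterion. With $m=r\omega_s$ and $f=1-2M/r$, the polar polarizations separate in a radius-independent basis precisely when
\begin{align}
f\frac{dm}{dr},\qquad 1,\qquad m^2,\qquad \frac{fm^2}{r^2}
\end{align}
are linearly dependent functions. This goes beyond the FKKS case and its conformal images. We also prove mode stability for every profile, obtain the large-$\ell$ frequencies of all three polarizations, and determine when the two parity sectors are isospectral. All results are analytical.

Section~\ref{Sec:1} sets up the model. In Sec.~\ref{Sec:2} we separate variables and treat stability and decoupling. Section~\ref{Sec:3} develops the asymptotic method, Sec.~\ref{Sec:4} gives the resulting spectra, and Sec.~\ref{Sec:5} concludes. The signature is $(-,+,+,+)$ and $c=G=\hbar=1$.

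\section{Theoretical framework}\label{Sec:1}

\subsection{Maxwell--London equations}

As in Ref.~\cite{Turimov}, we take a test field whose only source is the London current,
\begin{align}\label{ML}
\nabla_\nu F^{\nu\mu}=\omega_s^2A^\mu,\qquad \omega_s^2=\frac{1}{\lambda_s^2}=\frac{4\pi e^2n_s}{m_s}.
\end{align}
Here $F=dA$, $n_s$ is the carrier density and $\lambda_s$ is the penetration depth. In four dimensions Eq.~\eqref{ML} is invariant under $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$, $\omega_s\to\omega_s/\Omega$, with $A_\mu$ fixed.

\subsection{Plasma distribution}

We allow any smooth positive $\omega_s(r)$. The models of Ref.~\cite{Turimov} are
\begin{align}\label{models}
\frac{\omega_s^2}{\omega_0^2}=1,\qquad \Big(1+\frac{r_0^2}{r^2}\Big)^{-1},\qquad e^{-r/r_0},\qquad e^{-r^2/r_0^2},\qquad \Big(\frac{r_0}{r}\Big)^h,
\end{align}
called homogeneous, isothermal, exponential, Gaussian and power-law.

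\subsection{Background spacetime}

Let $x=\int dr/f$ be the tortoise coordinate, with $x=0$ at the photon sphere $r=3M$. Primes denote $\partial_x$ and dots denote $\partial_t$. Dividing the Schwarzschild metric by $r^2$ turns Eq.~\eqref{ML} into a Proca equation of mass $m$ on a product spacetime,
\begin{align}\label{product}
d\hat s^2=W(-dt^2+dx^2)+d\Omega^2,\qquad W=\frac{f}{r^2},\qquad m=r\omega_s.
\end{align}
The problem therefore depends only on the two functions $W(x)$ and $m(x)$. We write
\begin{align}
L=\ell(\ell+1),\qquad N=L+m^2 .
\end{align}

\section{Separation of variables and decoupling}\label{Sec:2}

For a spherical harmonic $Y$ of degree $\ell$ we set
\begin{align}
A=(a_t\,dt+a_x\,dx)\,Y+k\,dY+\psi_-\,{\star dY},
\end{align}
where $\star$ is the Hodge dual on the unit sphere. The four amplitudes depend on $t$ and $x$. Modes are proportional to $e^{-i\omega t}$.

\subsection{Axial sector}

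The amplitude $\psi_-$ obeys the equation found in Ref.~\cite{Turimov},
\begin{align}\label{axial}
-\psi_-''+V_-\psi_-=\omega^2\psi_-,\qquad V_-=WN=f\Big(\frac{L}{r^2}+\omega_s^2\Big).
\end{align}

\subsection{Polar sector}

Define the field-strength amplitudes
\begin{align}\label{Eb}
E=\frac{\dot a_x-a_t'}{W},\qquad b=k'-a_x .
\end{align}
For $\ell\geq1$, the $t$, $x$ and angular components of Eq.~\eqref{ML} on the metric~\eqref{product} are
\begin{align}\label{first}
E'=L\dot k-Na_t,\qquad \dot E=Lb-m^2a_x,\qquad b'=\ddot k-\dot a_t+Wm^2k .
\end{align}
The first two equations give
\begin{align}\label{recon}
a_t=\frac{L\dot k-E'}{N},\qquad a_x=\frac{Lk'-\dot E}{N}.
\end{align}
Substituting these into the definition of $E$ and into the third equation, we obtain
\begin{subequations}\label{Ek}
\begin{align}
\Big(\frac{E'}{N}\Big)'-\frac{\ddot E}{N}-WE&=L\Big(\frac1N\Big)'\dot k,\label{Eeq}\\
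\Big(\frac{m^2k'}{N}\Big)'-\frac{m^2\ddot k}{N}-Wm^2k&=-\Big(\frac1N\Big)'\dot E.\label{keq}
\end{align}
\end{subequations}
Conversely, any solution of Eqs.~\eqref{Ek} yields a polar solution through Eq.~\eqref{recon}. No constraint remains to be imposed.

Now introduce a mixing angle $\beta$ and normalized amplitudes,
\begin{align}
\tan\beta=\frac{m}{\sqrt L},\qquad P=\frac{E\cos\beta}{L},\qquad Q=k\sin\beta .
\end{align}
Since $L/N=\cos^2\beta$ and $m^2/N=\sin^2\beta$, Eqs.~\eqref{Ek} become
\begin{align}\label{PQ}
\ddot P-P''+\Big[V_-+\frac{(\cos\beta)''}{\cos\beta}\Big]P=2\beta'\dot Q,\qquad
\ddot Q-Q''+\Big[V_-+\frac{(\sin\beta)''}{\sin\beta}\Big]Q=-2\beta'\dot P .
\end{align}
For a mode, the vector $\psi=(P,iQ)^T$ therefore satisfies
\begin{align}\label{polar}
-\psi''+(V_-+U)\psi=\omega^2\psi,
\end{align}
where $U$ is the symmetric matrix with entries
\begin{align}\label{U}
U_{11}=-\frac{m'^2+mm''}{N}+\frac{3m^2m'^2}{N^2},\qquad
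U_{22}=U_{11}+\frac{m''}{m}-\frac{2m'^2}{N},\qquad
U_{12}=2\omega\beta'=\frac{2\omega\sqrt L\,m'}{N}.
\end{align}

For $\ell=0$ there is no $k$, and Eq.~\eqref{Eeq} holds with $N=m^2$. The function $\psi_+=E/m$ then has the potential
\begin{align}\label{mono}
V_+=Wm^2+m\,(1/m)'' .
\end{align}
Inserting $m=r\omega_s$ shows that this is the monopole potential of Ref.~\cite{Turimov}.

\subsection{Stability}

\noindent\textbf{Result 1.} \emph{For every smooth positive profile and every $\ell$, the axial, polar and monopole equations have no nonzero bounded or square-integrable solution with $\operatorname{Im}\omega>0$.}

\medskip
This is the mode version of the positivity of the Proca energy. Put
\begin{align}
D=\partial_x-\diag\big((\ln\cos\beta)',(\ln\sin\beta)'\big).
\end{align}
With the Pauli matrix $\sigma_1$, Eq.~\eqref{polar} reads
\begin{align}
\big(D^\dagger D+V_-+2\omega\beta'\sigma_1-\omega^2\big)\psi=0 .
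\end{align}
Multiply by $\chi^2\psi^\dagger/\omega$, where $\chi$ is a real cutoff of compact support, and integrate. The $\sigma_1$ term is real. Taking the imaginary part and using $V_-\geq0$ gives
\begin{align}
\operatorname{Im}\omega\,\Big(\|\chi\psi\|^2+\frac{\|\chi D\psi\|^2}{|\omega|^2}\Big)
\leq\frac{2}{|\omega|}\|\chi'\psi\|\,\|\chi D\psi\|
\leq\operatorname{Im}\omega\,\frac{\|\chi D\psi\|^2}{|\omega|^2}+\frac{\|\chi'\psi\|^2}{\operatorname{Im}\omega}.
\end{align}
Thus $\operatorname{Im}\omega\,\|\chi\psi\|\leq\|\chi'\psi\|$. Take $\chi=\chi_0(x/R)$ with $\chi_0=1$ near zero. As $R\to\infty$ the right side tends to zero, so $\psi=0$. The same argument applies to the axial sector with $D=\partial_x$. It applies to the monopole with $D=\partial_x+m'/m$, because $-\partial_x^2+V_+=D^\dagger D+Wm^2$.

In particular, the negative dips of $V_+$ noted in Ref.~\cite{Turimov} do not produce growing modes. They come entirely from the nonnegative operator $D^\dagger D$.

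\subsection{Exact decoupling}

If $m$ is constant, then $U=0$ and Eq.~\eqref{polar} is already diagonal. Assume from now on in this subsection that $m$ is not constant.

Put $s=-i\omega$, and collect the potentials and field strengths into
\begin{align}
u=(mk,\;ma_t)^T,\qquad v=(b,\;E)^T .
\end{align}
Eliminating $a_x=(Lb-sE)/m^2$ from Eqs.~\eqref{Eb} and~\eqref{first} gives the equivalent first-order system
\begin{align}\label{uv}
mu'=m'u-\sS^\sharp v,\qquad mv'=\sS u,\qquad
\sS=\begin{pmatrix}s^2+Wm^2&-s\\ Ls&-N\end{pmatrix}.
\end{align}
Here $X^\sharp=(\tr X)\mathbb{1}-X$ is the adjugate of a $2\times2$ matrix, so that $(XZ)^\sharp=Z^\sharp X^\sharp$ and $X^\sharp X=(\det X)\mathbb{1}$. A polarization separates in a radius-independent basis if some fixed plane in $(u,v)$ space is preserved by Eq.~\eqref{uv}. The plane may depend on $\omega$ and $\ell$.

\medskip
\noindent\textbf{Result 2.} \emph{Let $\ell\geq1$ and $\omega\neq0$.}

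\emph{(a) Suppose that, for real constants $c_j$ not all zero,}
\begin{align}\label{Riccati}
c_0\,m'=c_1+c_2\,m^2+c_3\,m^2W,
\end{align}
\emph{and that the two roots of}
\begin{align}\label{kappa}
\kappa^2-(c_1-c_2L+c_3\omega^2)\,\kappa-\omega^2L\,(c_0^2+c_2c_3)=0
\end{align}
\emph{are distinct. Then Eq.~\eqref{uv} preserves two complementary fixed planes, one for each root. On each plane the polar equations are equivalent to the single equation}
\begin{align}\label{master}
\frac{q}{m^2}\Big(\frac{m^2k'}{q}\Big)'+\Big[\omega^2-V_-+\frac{2c_0\,\omega^2L\,m'}{q}\Big]k=0,\qquad q=\kappa N-c_3\,\omega^2L .
\end{align}
\emph{The other fields follow from Eq.~\eqref{recon} and}
\begin{align}\label{Efromk}
E=\frac{sLm}{q}\,\big(c_0Nk-c_3\,mk'\big).
\end{align}

\emph{(b) If no relation of the form~\eqref{Riccati} holds, then Eq.~\eqref{uv} preserves no proper nonzero fixed subspace, for any $\ell\geq1$ and $\omega\neq0$.}

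\medskip
For each $\ell$ the roots coincide at no more than four frequencies. Indeed, the discriminant has degree at most four in $\omega$. It vanishes identically only if $c_0=c_3=0$ and $c_1=c_2L$, which contradicts Eq.~\eqref{Riccati}.

To prove (a), let $\kappa$ be one root and $\tilde\kappa$ the other, and define
\begin{align}
\sC=\begin{pmatrix}c_3&\kappa/(sL)\\ -\tilde\kappa/s&-c_2\end{pmatrix}.
\end{align}
The product and sum of the roots give
\begin{align}
\det\sC=c_0^2,\qquad \tr(\sC\sS)=c_1+c_2m^2+c_3m^2W=c_0m' .
\end{align}
Consider the subspace on which
\begin{align}\label{plane}
\rho_1\equiv c_0u-\sC v=0,\qquad \rho_2\equiv c_0v-\sC^\sharp u=0 .
\end{align}
If $c_0\neq0$, the first condition implies the second. If $c_0=0$, the matrix $\sC$ has rank one, because $\kappa\neq\tilde\kappa$. In both cases the subspace is a plane.

We have $\sC\sS+\sS^\sharp\sC^\sharp=\sS\sC+\sC^\sharp\sS^\sharp=c_0m'\,\mathbb{1}$. Equation~\eqref{uv} then gives
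\begin{align}
m\rho_1'=-\sS^\sharp\rho_2,\qquad m\rho_2'=\sS\rho_1+m'\rho_2 ,
\end{align}
so the plane is preserved. Exchanging $\kappa$ and $\tilde\kappa$ changes $\sC$ by an off-diagonal matrix with both entries nonzero. This difference is invertible, so the two planes meet only at the origin.

The first row of $\rho_1=0$ is $c_0mk=c_3b+\kappa E/(sL)$. Eliminating $b$ with the identity $m^2k'=Nb-sE$ gives Eq.~\eqref{Efromk}. The function $q$ is not identically zero. Otherwise $\kappa=c_3=0$, hence $c_0=0$ by Eq.~\eqref{kappa}, and Eq.~\eqref{Riccati} would make $m$ constant. Inserting Eq.~\eqref{Efromk} into Eq.~\eqref{keq}, multiplied by $N/m^2$, we find
\begin{align}
k''+\Big[\frac{2m'}{m}-\frac{N'}{N}\Big(1+\frac{c_3\omega^2L}{q}\Big)\Big]k'
+\Big[\omega^2-V_-+\frac{2c_0\omega^2Lm'}{q}\Big]k=0 .
\end{align}
Since $1+c_3\omega^2L/q=\kappa N/q$ and $q'=\kappa N'$, this is Eq.~\eqref{master}.

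On any interval where $q\neq0$, the function $k$ determines all the fields. The map from solutions in the plane to solutions of Eq.~\eqref{master} is thus an injection between two-dimensional spaces, and hence a bijection. Zeros of $q$ are only apparent singularities, because the system~\eqref{uv} is regular there.

To prove (b), write Eq.~\eqref{uv} as
\begin{align}
m\begin{pmatrix}u\\ v\end{pmatrix}'=\big(m'G_0+G_1+m^2G_2+m^2WG_3\big)\begin{pmatrix}u\\ v\end{pmatrix}
\end{align}
with constant matrices $G_j$. If the four coefficient functions are linearly independent, a preserved fixed subspace is invariant under each $G_j$ separately. In the coordinate basis $e_1,\dots,e_4$ we have $G_0=\diag(1,1,0,0)$, and the nonzero actions of $G_2$ and $G_3$ are
\begin{align}
G_2:\ e_3\mapsto e_1,\ \ e_2\mapsto-e_4,\qquad\quad G_3:\ e_1\mapsto e_3,\ \ e_4\mapsto-e_2 .
\end{align}
Thus $G_2G_3=\diag(1,0,0,1)$. Together with $G_0$ and the identity, it generates all diagonal matrices. An invariant subspace is therefore spanned by basis vectors.

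The matrices $G_2$ and $G_3$ link $e_1$ with $e_3$, and $e_2$ with $e_4$, in both directions. Finally, $G_1e_1=s^2e_3+Lse_4$ and $G_1e_2=-se_3-Le_4$ link the two pairs when $sL\neq0$. The subspace is thus zero or the whole space, which proves (b).

The argument never used the form of $W$. Result~2 therefore holds on every static, spherically symmetric background, with $W=-g_{tt}/r^2$ and $r$ the areal radius.

\subsection{Solvable plasma distributions}

Equation~\eqref{Riccati} contains the following three families.

\emph{(i) Linear penetration depth.} For
\begin{align}
\lambda_s=p_0+p_1r
\end{align}
we have $m'=p_0m^2W$, so $(c_0,c_1,c_2,c_3)=(1,0,0,p_0)$. This family is the FKKS case in conformal disguise. For $p_0\neq0$, the metric $\omega_s^2g_{\mu\nu}$ carries a field of unit mass and has constant $g_{tt}g_{RR}$ in its areal radius $R=m$.

As a check, take a homogeneous plasma and put $\nu=-\omega_0\kappa/(\omega L)$. Then $q\propto1+\nu^2r^2$, and Eqs.~\eqref{kappa} and~\eqref{master} become
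\begin{align}
L\nu^2+\omega\nu-\omega_0^2=0,\qquad
k''+\frac{2f\,k'}{r(1+\nu^2r^2)}+\Big[\omega^2-V_--\frac{2f\omega\nu}{1+\nu^2r^2}\Big]k=0 .
\end{align}
These are Eqs.~(2.22) and~(2.20) of Ref.~\cite{BunjusuwanChen}.

\emph{(ii) An algebraic family.} For
\begin{align}
\lambda_s^2=p_1r^2+p_0f(r),\qquad p_1>0,\quad p_0>-27M^2p_1,
\end{align}
the density is analytic and positive on $r\geq2M$. Here $1/m^2=p_1+p_0W$, so $(c_0,c_1,c_2,c_3)=(0,1,-p_1,-p_0)$. The term in Eq.~\eqref{master} proportional to $m'$ is absent.

\emph{(iii) A three-parameter family.} For $a,\sigma,\Lambda>0$, let $Z$ be the solution of
\begin{align}
Z''=(\sigma^2+\Lambda W)Z
\end{align}
that behaves as $e^{\sigma x}$ at the horizon. Set
\begin{align}
\lambda_s=\frac{rZ'}{aZ}.
\end{align}
Then $m=aZ/Z'$ obeys $m'=a-(\sigma^2+\Lambda W)m^2/a$, so $(c_0,c_1,c_2,c_3)=(1,a,-\sigma^2/a,-\Lambda/a)$. By convexity, $Z$ and $Z'$ are positive everywhere. Also, $Z$ is the Frobenius solution with the larger exponent at $r=2M$, so $Ze^{-\sigma x}$ is analytic in $r$ there. The density is again analytic and positive on $r\geq2M$.

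Families (ii) and (iii) have $c_1\neq0$. Apart from constant $m$, they are not conformal images of the FKKS case, and to our knowledge they are new.

Among the models~\eqref{models}, only the homogeneous plasma and the power law with $h=2$ satisfy Eq.~\eqref{Riccati}. For $m\propto r^p$, the four functions contain the powers $\{p-1,p-2\}$, $\{0\}$, $\{2p\}$ and $\{2p-2,2p-3\}$, which can cancel only for $p=0$ or $p=1$. For the exponential and Gaussian models, the functions $1$, $m'$ and $m^2$ have different exponential behaviour at infinity, and $W$ is not constant. For the isothermal model, $m'$ is irrational in $r$, which forces $c_0=0$, and $\lambda_s^2$ is not a combination of $r^2$ and $f$.

\section{Asymptotic method}\label{Sec:3}

We now analyze Eqs.~\eqref{axial} and~\eqref{polar} at large $\ell$, without assuming that they decouple. In this section $M=1$ and $\eps=L^{-1/2}$. The overtone number $n$ and the profile are fixed, and the constants $c,C>0$ do not depend on $\eps$. At the photon sphere,
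\begin{align}
W(0)=W_0=\tfrac1{27},\qquad W'(0)=0,\qquad W''(0)=-2W_0^2,\qquad W'''(0)=12W_0^3 .
\end{align}

\subsection{Complex scaling}

For small $\alpha_0>0$, the functions $r(x)$ and $W(x)$ are holomorphic in
\begin{align}
\Sigma=\{|x|<\alpha_0\}\cup\{|\arg(\pm x)|<\alpha_0\}.
\end{align}
Moreover $W\to0$ at infinity in $\Sigma$, with $r\to2$ on the left and $r/x\to1$ on the right; see Ref.~\cite{HitrikZworski}, Sec.~2.1.

We call a profile \emph{admissible} if, for some such $\alpha_0$, the function $m$ is holomorphic and nonzero in $\Sigma$, the functions $Wm^2$, $m'$ and $m''/m$ are bounded there, and $\operatorname{Re}m^2$ is bounded below. The homogeneous, isothermal and exponential models are admissible, as are all power laws with $h\geq0$. The Gaussian is not, since $m''/m$ grows like $r^2$.

Fix a small $\alpha>0$. As in Refs.~\cite{SaBarretoZworski,HitrikZworski}, a quasinormal frequency is a value of $\omega$ for which the radial equation has a nonzero solution that is square-integrable on the line $x=e^{i\alpha}y$, $y\in\mathbb R$. In the frequency range considered here, this selects ingoing waves at the horizon and outgoing waves at infinity.

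Put $y=\sqrt\eps\,\xi$ and $z=\eps(\omega^2-LW_0)$. The axial equation becomes $T_\eps\phi=z\phi$ in $L^2(d\xi)$, with
\begin{align}
T_\eps=-e^{-2i\alpha}\partial_\xi^2+\frac{W-W_0}{\eps}+\eps Wm^2 .
\end{align}
Its formal limit is the rotated oscillator $T_0=-e^{-2i\alpha}\partial_\xi^2-e^{2i\alpha}W_0^2\xi^2$. This operator has compact resolvent and simple eigenvalues $z_n=-i(2n+1)W_0$, and its eigenfunctions are dilated Hermite functions~\cite{Davies}. We need a quantitative form of this limit, which follows from standard barrier-top arguments.

Let $g(\alpha,y)=\operatorname{Re}\{ie^{i\alpha}[W(e^{i\alpha}y)-W_0]\}$. Then $g(0,y)=0$. Because $W$ has a single, nondegenerate maximum,
\begin{align}
\partial_\alpha g(0,y)=W_0-W(y)-yW'(y)\geq c\min(y^2,1).
\end{align}
Cauchy's estimates give $|\partial_\alpha^2g|\leq C\min(y^2,1)$ for $\alpha\leq\alpha_0/2$. For $\alpha$ small enough we thus have $g\geq c\,\alpha\min(y^2,1)$. Since $\operatorname{Re}(ie^{-i\alpha})=\sin\alpha>0$, it follows for small $\eps$ that
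\begin{align}\label{coercive}
\operatorname{Re}\int\bar w\,(ie^{i\alpha}T_\eps+1)w\,d\xi
\geq c\int\Big[|\partial_\xi w|^2+\big(1+\min(\xi^2,\eps^{-1})\big)|w|^2\Big]d\xi .
\end{align}

By the Lax--Milgram theorem, $S_\eps=(ie^{i\alpha}T_\eps+1)^{-1}$ exists. Suppose that $\eps\to0$ and $F_\eps\to F$ weakly. By Eq.~\eqref{coercive}, $S_\eps F_\eps$ is bounded in $H^1$, and its squared norm on $|\xi|>R$ is at most $C\max(R^{-2},\eps)$. It therefore has strong limit points in $L^2$. Each of them has finite oscillator energy and solves the limiting equation, so it equals $S_0F$. As $S_0$ is compact, we conclude that $\|S_\eps-S_0\|\to0$.

Consequently, for small $\eps$ the disc
\begin{align}\label{disc}
\mathcal D_n=\{\,|z-z_n|\leq W_0\,\}
\end{align}
contains exactly one eigenvalue $z_\eps$ of $T_\eps$, and it is simple. We denote the corresponding frequency by $\omega_{\rm ax}$. The spectral projection converges in norm, and the reduced resolvent is uniformly bounded on $\mathcal D_n$.

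The operator $T_\eps$ is complex symmetric. With the normalization $\int\phi_\eps^2\,d\xi=1$, the projection is $\Pi w=\phi_\eps\int\phi_\eps w\,d\xi$. Let $\phi_0$ be the normalized eigenfunction of $T_0$ at $z_n$. We claim that, for a suitable sign of $\phi_\eps$,
\begin{align}\label{rates}
z_\eps=z_n+O(\sqrt\eps),\qquad \|\phi_\eps-\phi_0\|=O(\sqrt\eps),\qquad \|e^{|\xi|}\phi_\eps\|\leq C .
\end{align}
The potentials of $T_\eps$ and $T_0$ differ by at most $C(\sqrt\eps\,|\xi|^3+\eps)$, so $\|(T_\eps-z_n)\phi_0\|=O(\sqrt\eps)$. Applying $\Pi$ gives the first bound, and applying the reduced resolvent gives the second.

The third is an Agmon estimate~\cite{Agmon}. Apply Eq.~\eqref{coercive} to $w=e^{\min(|\xi|,K)}\phi_\eps$. The terms produced by the weight are bounded by $C\|w\|(\|w\|+\|\partial_\xi w\|)$, so $\int\min(\xi^2,\eps^{-1})|w|^2d\xi\leq C\|w\|^2$. Half of $\|w\|^2$ therefore lies in a fixed interval, where the weight is bounded. Letting $K\to\infty$ proves the claim.

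\subsection{Mode averages}

Write $\langle F\rangle=\int F(x)\,\phi_\eps^2\,d\xi$. Equation~\eqref{rates} gives, for each $j$,
\begin{align}\label{moments}
\|x^j\phi_\eps\|=O(\eps^{j/2}),\qquad
\langle x^j\rangle=\eps^{j/2}\Big[e^{ij\alpha}\!\int\xi^j\phi_0^2\,d\xi+O(\sqrt\eps)\Big].
\end{align}
For even $j$ the integral is nonzero, since a rotation of the contour turns it into a positive moment of a real Hermite function times a phase. In particular, the virial identity for $T_0$ gives
\begin{align}
\langle x^2\rangle=\frac{i\eps(n+\frac12)}{W_0}+O(\eps^{3/2}).
\end{align}
Multiplying Eq.~\eqref{axial} by $\psi_-'$ and integrating along the line gives $\langle V_-'\rangle=0$. Hence $\langle W'\rangle=O(\eps^2)$.

Any $F$ that is bounded and holomorphic in $\Sigma$ can be written on the line as
\begin{align}
F(x)=F(0)+\frac{F'(0)}{W''(0)}\,W'(x)+\frac{x^2}{2}\Big[F''-\frac{W'''}{W''}F'\Big]_{x=0}+O(|x|^3).
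\end{align}
In terms of $r$ derivatives, the bracket equals $W_0(3F_{rr}+4F_r)$ at $r=3$. Averaging and restoring $M$, we obtain
\begin{align}\label{avg}
\langle F\rangle=[F]_n+O(\eps^{3/2}),\qquad
[F]_n\equiv\Big[F+\frac{i(n+\frac12)}{2\sqrt L}\big(3M^2F_{rr}+4MF_r\big)\Big]_{r=3M}.
\end{align}

\subsection{Coupled channels}

The polar equation is $(T_\eps-z+\eps U)\psi=0$. For an admissible profile and large $L$, we have $|N|\geq L/2$ and $|m^2|\leq3|N|$ in $\Sigma$. By Eq.~\eqref{U}, the matrix $U$ is then uniformly bounded and holomorphic in $z\in\mathcal D_n$. Since $|m|\leq C(1+|x|)$, we also have
\begin{align}\label{U0}
U=\begin{pmatrix}0&2\eps\omega m'\\ 2\eps\omega m'&m''/m\end{pmatrix}+O\big(\eps^2(1+|x|^2)\big).
\end{align}

Let $\Pi$ act on each component. By a Neumann series, $(1-\Pi)(T_\eps-z+\eps U)(1-\Pi)$ has a uniformly bounded inverse $\mathcal R$ on the range of $1-\Pi$. We extend $\mathcal R$ by zero on the range of $\Pi$. Eliminating $(1-\Pi)\psi$ reduces the eigenvalue problem exactly to a $2\times2$ condition on $\delta=\omega^2-\omega_{\rm ax}^2=(z-z_\eps)/\eps$,
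\begin{align}\label{Schur}
\det\big[\delta-\cM(\delta)\big]=0,\qquad
\cM=\langle U\rangle-\eps\int\phi_\eps\,U\,\mathcal R\,U\phi_\eps\,d\xi .
\end{align}
The matrix $\cM$ is bounded, while $|\delta|\geq c/\eps$ on the boundary of $\mathcal D_n$. By Rouch\'e's theorem there are exactly two roots $\delta_\pm$, counted with multiplicity, and both are bounded.

In the last term of Eq.~\eqref{Schur} we may replace each $U$ by $U-U(0)$, because $\mathcal R\Pi=\Pi\mathcal R=0$. Since $\|(U-U(0))\phi_\eps\|=O(\sqrt\eps)$, that term is $O(\eps^2)$. For bounded $\delta$ we also have $\eps\omega=\eps\omega_{\rm ax}+O(\eps^2)$. Hence, uniformly for bounded $\delta$,
\begin{align}\label{quadratic}
\det\big[\delta-\cM(\delta)\big]=\delta^2-\Big\langle\frac{m''}{m}\Big\rangle\delta-4\eps^2\omega_{\rm ax}^2\langle m'\rangle^2+O(\eps^2).
\end{align}
Apply the argument principle on a large fixed circle. It shows that the sum and product of $\delta_\pm$ agree with those of the roots of this quadratic up to $O(\eps^2)$. This remains true when the roots are close together.

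\section{Results}\label{Sec:4}

\subsection{Results for the axial sector}

The reduction~\eqref{Schur} also applies to a single channel, with the vacuum operator as $T_\eps$ and $Wm^2=f\omega_s^2$ as the perturbation. For every admissible profile it gives
\begin{align}\label{axres}
\omega_{\rm ax}^2=\omega_{\rm vac}^2+[f\omega_s^2]_n+O(\ell^{-3/2}),
\end{align}
where $\omega_{\rm vac}$ is the vacuum Maxwell frequency with the same $\ell$ and $n$.

\subsection{Results for the polar sector}

By Eq.~\eqref{rates}, $\eps^2\omega_{\rm ax}^2=W_0[1-i(2n+1)\eps]+O(\eps^{3/2})$. Combining this with Eqs.~\eqref{avg} and~\eqref{quadratic} gives the polar spectrum.

\medskip
\noindent\textbf{Result 3.} \emph{Fix an admissible profile and an overtone number $n$. For all sufficiently large $\ell$, the disc~\eqref{disc} contains exactly one axial frequency $\omega_{\rm ax}$ and exactly two polar frequencies $\omega_\pm$, counted with multiplicity. The splittings $\delta_\pm=\omega_\pm^2-\omega_{\rm ax}^2$ satisfy}
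\begin{subequations}\label{split}
\begin{align}
\delta_++\delta_-&=\Big[\frac{m''}{m}\Big]_n+O(\ell^{-3/2}),\\
\delta_+\delta_-&=-\frac{4}{27M^2}\Big(1-\frac{i(2n+1)}{\sqrt L}\Big)\,[m']_n^2+O(\ell^{-3/2}),
\end{align}
\end{subequations}
\emph{with $[\,\cdot\,]_n$ defined in Eq.~\eqref{avg}.}

\medskip
At leading order the splittings are real,
\begin{align}\label{leading}
\delta_\pm\to\left[\frac{m''}{2m}\pm\sqrt{\Big(\frac{m''}{2m}\Big)^2+\frac{4m'^2}{27M^2}}\;\right]_{r=3M},\qquad
\omega_\pm-\omega_{\rm ax}=\frac{3\sqrt3\,M}{2\ell}\,\delta_\pm+O(\ell^{-2}).
\end{align}
When $m'\neq0$ at the photon sphere, the two limits have opposite signs. The axial oscillation frequency then lies strictly between the polar ones, and Eq.~\eqref{split} also fixes the differences in damping rate at order $\ell^{-2}$. Conversely, Eqs.~\eqref{axres} and~\eqref{split} recover $m$, $|m'|$ and $m''$ at the photon sphere from the three frequencies and $M$.

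For a power law, put $p=1-h/2$. At $r=3M$ we have $m'=p\,\omega_s/3$ and $m''/m=p(p+1)/(81M^2)$, so
\begin{align}
\delta_\pm\to\frac{p(p+1)\pm\sqrt{p^2(p+1)^2+432\,p^2M^2\omega_s^2(3M)}}{162M^2}.
\end{align}
For $p=1$ and $\omega_s\to0$, the limits are $0$ and $2/(81M^2)$. The second is the difference $2Mf/r^3$ between the scalar and Maxwell potentials at the photon sphere. This agrees with the known massless limit, in which one polar polarization acquires the Maxwell spectrum and the other the scalar spectrum~\cite{RosaDolan}.

\subsection{Isospectrality}

\noindent\textbf{Result 4.} \emph{(a) If $n_s\propto r^{-2}$, then for every $\ell\geq1$ both polar polarizations obey exactly the axial equation. That equation, and the monopole equation, are the vacuum Maxwell equation with $\ell(\ell+1)$ replaced by $\ell(\ell+1)+\omega_0^2r_0^2$.}

\emph{(b) For any other admissible profile, each $n$ and all sufficiently large $\ell$, at least one of $\omega_\pm$ is not an axial frequency of that multipole.}

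\medskip
In case (a), $m=\omega_0r_0$ is constant. Then $U=0$, $V_-=(L+m^2)W$ and $V_+=m^2W$, which proves the statement. The mechanism is the decoupling on a product geometry that also appears at leading order in Ref.~\cite{UedaIshibashi}. For example, Ref.~\cite{Turimov} reports the axial frequency $M\omega=0.496389-0.095180i$ for $h=2$, $\omega_0^2r_0^2=1$ and $\ell=2$. This is also a frequency of both polar polarizations.

For (b), it suffices to show that $\delta_+$ and $\delta_-$ are not both zero, since $\mathcal D_n$ contains only one axial frequency. As $m$ is analytic and not constant, $m(x)-m(0)$ vanishes at $x=0$ to some finite order $j\geq1$. For $j=1$ the claim follows from Eq.~\eqref{leading}.

For $j\geq2$, we have $|m'|\leq C|x|^{j-1}$ and $|m''/m|\leq C|x|^{j-2}$ on the line. Equations~\eqref{U} and~\eqref{moments} give
\begin{align}
\|U_{11}\phi_\eps\|=O(\eps^{(j+2)/2}),\qquad
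\|U_{12}\phi_\eps\|=O(\eps^{(j-1)/2}),\qquad
\|U_{22}\phi_\eps\|=O(\eps^{(j-2)/2}).
\end{align}
The second term of $\cM$ is therefore $O(\eps^{j-1})$, and its $11$ entry is $O(\eps^j)$.

If $j$ is even, the moment $\langle x^{j-2}\rangle$ has a nonzero leading term. Hence $\cM_{22}=\gamma\,\eps^{(j-2)/2}(1+o(1))$ with $\gamma\neq0$, and all other entries are $o(\eps^{(j-2)/2})$, uniformly for bounded $\delta$. Rouch\'e's theorem gives a root $\delta=\gamma\,\eps^{(j-2)/2}(1+o(1))$, which is nonzero.

If $j$ is odd, the moment $\langle x^{j-1}\rangle$ has a nonzero leading term. Hence $\cM_{12}$ and $\cM_{21}$ both equal $\gamma\,\eps^{(j-1)/2}(1+o(1))$ with $\gamma\neq0$, while $\cM_{11}\cM_{22}=O(\eps^j)$. Then $\det\cM(0)=-\gamma^2\eps^{j-1}(1+o(1))\neq0$, and neither root vanishes. This proves (b).

\section{Conclusions}\label{Sec:5}

We have extended the study of a Schwarzschild black hole in a superconducting plasma to polar perturbations of every multipole. They obey the symmetric two-channel equation~\eqref{polar}, which has no growing modes for any positive density.

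The two channels separate in a radius-independent basis exactly when $m=r\omega_s$ satisfies Eq.~\eqref{Riccati}, and they then reduce to the master equation~\eqref{master}. The constant-mass decoupling is one member of this class. The class also contains new regular families that cannot be reached from it by a conformal transformation.

For admissible profiles, Eqs.~\eqref{axres} and~\eqref{split} give the large-$\ell$ frequencies of all three polarizations in terms of the plasma at the photon sphere. The inverse-square density is the only admissible profile for which the axial and polar spectra agree.

These results have three limitations. Result~2(b) concerns radius-independent subspaces of the variables $(u,v)$, and does not exclude decoupling by more general radius-dependent transformations. Result~3 is asymptotic, and we have not bounded its error at low $\ell$. Results~3 and~4(b) do not cover the Gaussian profile, whose polar potential is unbounded. Natural next steps are to compute low multipoles from Eqs.~\eqref{polar} and~\eqref{master}, and to ask whether the new families have rotating counterparts.

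\end{document}
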